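\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}

\newcommand{\rk}{\operatorname{rk}}

\title{Cutkosky representation and transcendental weight in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In the Cutkosky representation of a Feynman integral some integrations produce logarithms and the others do not. We determine how many can be logarithmic when the dimension $D\geq 3$ is odd. We prove that a convergent Euclidean $L$-loop integral, with any graph, masses and numerator, is a period of a mixed Hodge structure with weights between $(D+1)L$ and $2DL$. If the integral is polylogarithmic, its symbol therefore has length at most $L(D-1)/2$, which improves on the known bound $\lfloor DL/2\rfloor$ for every $L\geq2$. We obtain a corresponding bound for each partial integral in the Cutkosky representation. The length $L(D-1)/2$ is reached for all $L$ and all odd $D\geq3$.}

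\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

An $L$-loop Feynman integral in $D$ dimensions involves $DL$ integrations, yet its answer needs far fewer. When the answer is polylogarithmic, the accepted bound on the length of its iterated integrals is $\lfloor DL/2\rfloor$. Hannesdottir, McLeod, Schwartz and Vergu derived this bound for generic masses in ref.~\cite{HMSV}, and it remains the one in use (see for example ref.~\cite{Bourjaily}). In ref.~\cite{Vergu}, Vergu proposed a mechanism for it. One takes the squared momenta $q_e^2$ as integration variables, following Cutkosky~\cite{Cutkosky}, and performs the integrations of square root type by Cauchy's theorem. Only the logarithmic ones remain. This was carried out for one-loop bubbles and triangles in two and three dimensions, and in part for the two-loop sunrise.

This leaves two questions. How many logarithmic integrations can remain for an arbitrary graph, at each stage of the computation? And is $\lfloor DL/2\rfloor$ the true maximum?

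For odd $D$ there is reason to doubt that it is. In three dimensions the bound allows lengths $1,3,4,6,\dotsc$ at successive loop orders, while the amplitudes of ABJM theory have been found to have weight $L$ (see refs.~\cite{CHH,BL}). Ref.~\cite[sec.~5.2]{HLZ} compares the two counts and stresses how little is known in odd dimensions. The counts can be reconciled by including an overall factor $\pi^{L/2}$ in the weight, but this does not explain why that part of the weight is not seen in the symbol.

We show that, for convergent Euclidean integrals in odd dimension $D\geq3$, the maximal length is exactly
\begin{equation}
  \label{eq:main}
  w_{\max}=\frac{(D-1)L}{2}=L\Bigl\lfloor\frac D2\Bigr\rfloor .
\end{equation}
This is smaller than $\lfloor DL/2\rfloor$ by $\lfloor L/2\rfloor$, and in three dimensions it equals $L$. The upper bound holds for planar and non-planar graphs, with any numerator, and for masses which may coincide or vanish. It follows from a statement about Hodge weights which also applies to integrals that are not polylogarithmic. The same proof treats each stage of the Cutkosky representation: if removing the lines whose $q_e^2$ is still fixed splits the graph into $\kappa$ pieces, the length is at most $\frac12\bigl((D-1)L-\kappa+1\bigr)$.

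One can guess eq.~\eqref{eq:main} from the Landau exponent $\frac12(DL-c-1)$ of a singularity with $c$ on-shell lines~\cite{Landau}. Ref.~\cite{HMSV} uses $c\geq1$, but pinching $L$ loops takes at least $L$ lines. This is not a proof, since Landau's formula assumes a non-degenerate pinch at finite momenta. We replace it by an exact sequence of residues, which is valid however singular the cuts are, and we treat large and soft momenta by a compactification. The parity of $D$ enters only in these last regions.

Several of the tools have been used for Feynman integrals before. Mixed Hodge structures were attached to graphs in Feynman parameter space in refs.~\cite{BEK,Brown}, and the idea of controlling low weights through a boundary which factorizes over subgraphs and quotients comes from there. The compactification is that of De Concini and Procesi~\cite{DCP}, which was applied in position space in refs.~\cite{BBK,CM}. In momentum space, Mounoud~\cite{Mounoud} has computed the weight filtration in terms of cuts at one loop, for even $D$ and generic kinematics.

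We state the results in sec.~\ref{sec:statement} and prove the upper bounds in secs.~\ref{sec:cuts}--\ref{sec:length}. In sec.~\ref{sec:examples} we compute integrals which reach the bound. The theorems of Hodge theory that we use are collected in sec.~\ref{sec:hodge}.

\section{Cut integrals}
\label{sec:statement}

Throughout, $D\geq3$ is odd, $n=DL$ and $k=(k_1,\dotsc,k_L)$ are Euclidean loop momenta. We consider
\begin{equation}
  \label{eq:integral}
  I=\int_{\mathbb R^n}\frac{N(k)\,d^nk}{\prod_e P_e},\qquad
  P_e=q_e^2+m_e^2,\qquad q_e=\ell_e(k)+p_e .
\end{equation}
Here $N$ is a polynomial and each $\ell_e(k)=\sum_a\ell_{ea}k_a$ is a non-zero real linear combination of the loop momenta. Lines may be repeated, which accounts for higher powers of propagators. For a set $S$ of lines, $\rk S$ is the rank of the matrix $(\ell_{ea})_{e\in S}$, and the set of all lines has rank $L$. We make two assumptions.
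\begin{enumerate}
  \item For each line, either $m_e=0$ and $p_e$ is real, or $P_e$ has no zero at real $k$. We call the lines of the first kind massless. For the others, $p_e$ and $m_e^2$ may be complex.
  \item The integral converges absolutely.
\end{enumerate}

Let $C$ be a set of $c$ lines with real $p_e$. The Cutkosky representation writes $I$ as an integral over the variables $z_e=q_e^2$, $e\in C$, of $I_C(z)/\prod_{e\in C}(z_e+m_e^2)$, where
\begin{equation}
  \label{eq:cut-integral}
  I_C(z)=\int_{\mathbb R^n}\frac{N(k)\,d^nk}{\prod_{e\notin C}P_e}\prod_{e\in C}\delta(q_e^2-z_e).
\end{equation}
The method of ref.~\cite{Vergu} computes these functions in succession, removing one line from $C$ at a time until it arrives at $I_\emptyset=I$. We set
\begin{equation}
  \nu(C)=|C|-\rk C .
\end{equation}
This is the number of linear relations among the $\ell_e$ with $e\in C$. For a connected graph $\nu(C)=\kappa-1$, where $\kappa$ is the number of components left after deleting $C$.

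\paragraph{Bound on the Hodge weights.} \emph{For real $z$ outside a proper algebraic subset, $I_C(z)=\int_\sigma\omega$, where $\omega$ is a regular top form on a smooth variety $X_z$ of dimension $n-c$ and $\sigma$ is a compact chain with boundary on a normal crossing divisor $B_z$. All the weights of $H=H^{n-c}(X_z,B_z)(-c)$ lie in the interval}
\begin{equation}
  \label{eq:weights}
  \bigl[\,(D+1)L+\nu(C),\ 2DL\,\bigr].
\end{equation}

The pair $(X_z,B_z)$ is constructed in sec.~\ref{sec:boundary}. For $C=\emptyset$ there is no genericity condition. Hodge weights are twice the transcendental weights, so $2\pi i$ has Hodge weight two. Thus $I/\pi^{(D+1)L/2}$ is a period of a structure with Hodge weights between $0$ and $(D-1)L$.

Now let $p_e$, $m_e^2$ and the coefficients of $N$ be analytic algebraic functions of some real parameters. Let $x$ denote these parameters together with the independent variables $z_e$, and suppose that the two assumptions hold for $x$ in an open ball. We call $I_C$ polylogarithmic if, on this ball,
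\begin{equation}
  \label{eq:polylog}
  I_C(x)=\sum_{j=0}^{w}\ \sum_{i_1,\dotsc,i_j} r_{i_1\dots i_j}(x)\int_{x_0}^{x}d\log a_{i_1}\cdots d\log a_{i_j}.
\end{equation}
The right-hand side is a finite combination of homotopy invariant iterated integrals, and the $r_{i_1\dots i_j}$ and $a_1,\dotsc,a_m$ are algebraic functions over $\mathbb C$. We choose the letters $a_i$ multiplicatively independent modulo constants. The length is the largest $w$ for which some $r_{i_1\dots i_w}$ is non-zero. Constants such as $\pi$ do not count towards it.

\paragraph{Bound on the length.} \emph{If $I_C$ is polylogarithmic, its length satisfies}
\begin{equation}
  \label{eq:length}
  w\leq\frac{(D-1)L-\nu(C)}{2}.
\end{equation}

For the triangle in three dimensions, with $c=3,2,1,0$ lines cut, this gives $w\leq0,0,1,1$. It matches the computation in ref.~\cite{Vergu}, where only the middle one of the three integrations raises the length.

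\section{Cuts and weights}
\label{sec:cuts}

In this section we work with $h\geq0$ complex loop momenta and with propagators of the form~\eqref{eq:integral}, on which we impose no conditions. In particular some $\ell_e$ may vanish. Cohomology has rational coefficients.

\subsection{Finite momenta}
\label{sec:finite}

For disjoint sets of lines $S$ and $T$, let $Z_S\subset\mathbb C^{Dh}$ be the locus where $P_e=0$ for all $e\in S$, and let $U_T$ be the locus where $P_e\neq0$ for all $e\in T$. Using cohomology with supports, define
\begin{equation}
  M^j(S,T)=H^{j+|S|}_{Z_S\cap U_T}(U_T).
\end{equation}
We have $M^j(\emptyset,T)=H^j(U_T)$. If $Z_S\cap U_T$ is smooth of codimension $|S|$, the Thom isomorphism gives
\begin{equation}
  \label{eq:thom}
  M^j(S,T)=H^{j-|S|}(Z_S\cap U_T)(-|S|).
\end{equation}
For a further line $e$, we split $Z_S\cap U_T$ according to whether $P_e$ vanishes. This yields the exact sequence
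\begin{equation}
  \label{eq:residue}
  M^j(S,T)\to M^j(S,T\cup e)\to M^j(S\cup e,T)\to M^{j+1}(S,T).
\end{equation}
It is Leray's residue sequence~\cite{Leray}, in a form which does not require the cuts to be smooth. We use it in two ways.

First, by induction on $|T|$, every weight of $M^j(C,T)$ is a weight of $M^j(S,\emptyset)$ for some $S$ with $C\subset S\subset C\cup T$. By eq.~\eqref{eq:support},
\begin{equation}
  \label{eq:cut-weight}
  M^j(S,\emptyset)\ \text{has weights}\ \geq j+|S| .
\end{equation}

Second, we have the vanishing criterion
\begin{equation}
  \label{eq:vanishing}
  H^i(U_T)=0\ \text{ for all } i\geq j \text{ and all } T\subset S
  \quad\Longrightarrow\quad M^j(S,\emptyset)=0 .
\end{equation}
Indeed, we claim that $M^i(S',T)=0$ for all $i\geq j$ and all disjoint $S',T\subset S$. For $S'=\emptyset$ this is the hypothesis, and the last three terms of eq.~\eqref{eq:residue} allow us to add lines to $S'$ one at a time.

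The propagators in $T$ depend on only $\rk T$ combinations of the loop momenta. Hence $U_T$ is the product of an affine space and a smooth affine variety of dimension $D\rk T$, and
\begin{equation}
  \label{eq:affine}
  H^i(U_T)=0\qquad\text{for } i>D\rk T .
\end{equation}
By eq.~\eqref{eq:vanishing}, $M^j(S,\emptyset)$ can be non-zero only if $\rk S\geq j/D$. For $S\supset C$ we have $|S|=\rk S+\nu(S)\geq\rk S+\nu(C)$. So the weights of $M^j(C,T)$ are at least $j+\lceil j/D\rceil+\nu(C)$. Putting $j=Dh-s$, we conclude that
\begin{equation}
  \label{eq:finite-bound}
  M^{Dh-s}(C,T)\ \text{has weights}\ \geq(D+1)h-s-\Bigl\lfloor\frac sD\Bigr\rfloor+\nu(C).
\end{equation}

\subsection{Scaleless regions}
\label{sec:scaleless}

Now let $h\geq1$ and take a non-empty set of propagators $P_e=\ell_e(k)^2$ with $\ell_e\neq0$. Let $U\subset\mathbb C^{Dh}$ be the complement of their zeros, and let $\Pi=U/\mathbb C^*$. As the complement of a projective hypersurface, $\Pi$ is affine, of dimension $Dh-1$. We will show that, for $s\geq0$,
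\begin{equation}
  \label{eq:scaleless-bound}
  H^{Dh-1-s}(\Pi)\ \text{has weights}\ \geq(D+1)h-2s .
\end{equation}

The hypersurface $\ell_1(k)^2=1$ in $U$ is an unramified double cover of $\Pi$. The pullback $H^j(\Pi)\to H^j(U)$ is therefore injective, and it suffices to bound the weights for $U$.

For $s\geq1$ we apply eq.~\eqref{eq:finite-bound} with $C=\emptyset$ and with $s+1$ in place of $s$. Since $D\geq3$ we have $\lfloor(s+1)/D\rfloor\leq s-1$, and eq.~\eqref{eq:scaleless-bound} follows.

For $s=0$ that estimate falls short by one. By eq.~\eqref{eq:cut-weight} we gain the missing unit if
\begin{equation}
  \label{eq:extra-line}
  M^{Dh-1}(S,\emptyset)=0\qquad\text{whenever } |S|\leq h .
\end{equation}
We check the criterion~\eqref{eq:vanishing}. Let $T\subset S$. If $\rk T<h$, eq.~\eqref{eq:affine} applies, because $Dh-1>D(h-1)$. Otherwise $T$ consists of $h$ independent lines, whose momenta we take as coordinates. Then $U_T$ is a product of $h$ copies of
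\begin{equation}
  \{q\in\mathbb C^D: q^2\neq0\}=\bigl(\mathbb C^*\times\{q^2=1\}\bigr)/\pm1 .
\end{equation}
The quadric $q^2=1$ retracts onto the sphere $S^{D-1}$. The element $-1$ acts trivially on $H^*(\mathbb C^*)$, and it acts on $H^{D-1}(S^{D-1})$ by $(-1)^D=-1$. Each copy thus has cohomology only in degrees zero and one. So $U_T$ has cohomology only in degrees up to $h$, and $h<Dh-1$. This proves eq.~\eqref{eq:extra-line}.

This is the only place where the parity of $D$ is used. For even $D$ the class of the sphere survives, and eq.~\eqref{eq:scaleless-bound} fails already for $h=1$.

\section{The boundary of the integration domain}
\label{sec:boundary}

The real integration domain is not a compact cycle in the complement of the poles. It runs to infinity, and it touches the poles of the massless lines at $q_e=0$. We now resolve both kinds of region at once.

\subsection{Compactification}

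Let $V=\mathbb C\oplus\mathbb C^n$ have coordinates $(t,k)$, so that momentum space is the chart $t=1$ of $\mathbf P(V)$. Define the subspaces
\begin{equation}
  R_\infty=\{t=0\},\qquad
  R_e=\begin{cases}
    \{\ell_e(k)+tp_e=0\}, & e\notin C \text{ and $e$ massless},\\
    \{t=0,\ \ell_e(k)=0\}, & \text{otherwise}.
  \end{cases}
\end{equation}
They are all defined over $\mathbb R$. We call their intersections flats. The intersection of all of them is zero. For $e\notin C$ the quadratic form
\begin{equation}
  Q_e=(\ell_e(k)+tp_e)^2+m_e^2t^2
\end{equation}
is invariant under translation by $R_e$. By the first assumption, its real zeros are exactly the real points of $R_e$.

Let $X$ be obtained from $\mathbf P(V)$ by blowing up the strict transforms of the non-zero flats, in order of increasing dimension. We use the following description from ref.~\cite{DCP}. The variety $X$ is smooth, projective and defined over $\mathbb R$. The preimage $B$ of the flats is a simple normal crossing divisor, with one component $B_F$ for each non-zero flat $F$. The open strata of codimension $r$ correspond to chains of flats
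\begin{equation}
  0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r\subsetneq F_{r+1}=V .
\end{equation}
Near such a stratum the map to $\mathbf P(V)$ reads
\begin{equation}
  \label{eq:chart}
  v=v_0+u_1v_1+u_1u_2v_2+\dots+u_1\cdots u_r\,v_r .
\end{equation}
Here $v_i$ lies in a real complement of $F_i$ in $F_{i+1}$ and runs over an affine chart of $\mathbf P(F_{i+1}/F_i)$, while $B_{F_i}=\{u_i=0\}$. The open stratum is given by $u=0$, with the condition that $v_i$ lies in no flat $G$ such that $F_i\subset G\subsetneq F_{i+1}$.

Given a chain, we define the level of a line $e$ to be the largest $i$ with $F_i\subset R_e$. We denote by $i_0$ the level of $R_\infty$, defined in the same way. The levels below $i_0$ describe nested ultraviolet regions, and those above $i_0$ describe nested soft regions.

For an uncut line of level $i$, eq.~\eqref{eq:chart} gives
\begin{equation}
  Q_e(v)=(u_1\cdots u_i)^2\,Q_e(v_i+u_{i+1}v_{i+1}+\cdots).
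\end{equation}
On the stratum the last factor is $Q_e(v_i)$. It is non-zero at all real points, since $v_i\notin R_e\cap F_{i+1}$. This factor is therefore a local equation for the strict transform of the quadric $Q_e=0$. The union $Y$ of these strict transforms, over $e\notin C$, has no real points.

A cut line has level at most $i_0$, because $R_e\subset R_\infty$. Consider its momentum $q_e=(\ell_e(k)+tp_e)/t$. If the level is $i_0$, the numerator and the denominator share the factor $u_1\cdots u_{i_0}$. Then $q_e$ is regular near the stratum, and on the stratum it depends only on $v_{i_0}$. If the level is $i<i_0$, then $\ell_e(v_i)\neq0$, and $q_e^2\to\infty$ as we approach the stratum through real points.

Let $X^\circ$ be what remains of $X$ after removing $Y$ and all $B_F$ for which $F\subset R_\infty$ and $F\not\subset R_e$ for some $e\in C$. The strata which meet $X^\circ$ are those where every cut line has level $i_0$. By the previous paragraph,
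\begin{equation}
  f=(q_e^2)_{e\in C}\colon X^\circ\to\mathbb C^c
\end{equation}
is regular, and it is proper on real points. For $z$ outside a proper algebraic subset, the restriction of $f$ to each stratum is a submersion along the fiber over $z$. Then $X_z=f^{-1}(z)$ is smooth and $B_z=B\cap X_z$ has simple normal crossings. For $C=\emptyset$ we have simply $X_z=X\setminus Y$.

\subsection{The form and the chain}

The form $\omega_0=N\,d^nk/\prod_{e\notin C}P_e$ is regular on $X^\circ\setminus B$. Near a real point of $X^\circ$ the cut propagators are bounded, so $\omega_0$ is absolutely integrable there by the second assumption. A pole along a component of $B$ would violate this at a general real point of that component, and real points are Zariski dense in every component. Hence $\omega_0$ is regular on all of $X^\circ$, and
\begin{equation}
  \omega=\frac{\omega_0}{\bigwedge_{e\in C}dq_e^2}
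\end{equation}
is a regular top form on $X_z$. Its pullback to $B_z$ vanishes for dimensional reasons, so it defines a class in $H^{n-c}(X_z,B_z)\otimes\mathbb C$.

The real locus of $X_z$ is a compact manifold. We cut it along $B_z$ and orient the pieces by $d^nk/\bigwedge_{e\in C}dq_e^2$. The result is a chain $\sigma$ with boundary in $B_z$, and $\int_\sigma\omega=I_C(z)$.

\subsection{Adding up the weights}

Every open stratum of $X_z$ is a product over the levels $i=0,\dotsc,r$. Let us identify the factors.

For a flat $F$, and also for $F=V$, we have $F\cap R_\infty=\mathbb C^D\otimes\Lambda_F$ for some subspace $\Lambda_F\subset\mathbb C^L$. Put $h_i=\dim\Lambda_{F_{i+1}}-\dim\Lambda_{F_i}$, so that
\begin{equation}
  h_0+\dots+h_r=L .
\end{equation}
A flat $G$ with $F_i\subset G\subsetneq F_{i+1}$ lies in one of the subspaces $R_e$, $R_\infty$ of level $i$. It is therefore contained in the quadric of an uncut line of level $i$ or, if $i=i_0$, possibly in $t=0$. Once these hypersurfaces are removed, the flats $G$ impose no further condition. Taking $G=F_i$ also shows that each level $i\neq i_0$ contains at least one line.

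For $i\neq i_0$, the spaces $F_i$ and $F_{i+1}$ are either both inside $R_\infty$ or both not inside it. Hence
\begin{equation}
  F_{i+1}/F_i=(F_{i+1}\cap R_\infty)/(F_i\cap R_\infty)=\mathbb C^{Dh_i},
\end{equation}
and on this space the lines of level $i$ have $Q_e=\ell_e(k)^2$ with $\ell_e\neq0$. The factor is a variety $\Pi$ of the kind studied in sec.~\ref{sec:scaleless}.

For $i=i_0$ the hyperplane $t=0$ is removed. What is left is an affine space of $h_{i_0}$ loop momenta, on which the momenta of the lines of level $i_0$ are again of the form $\ell_e(k)+\text{const}$. The factor is $Z_C\cap U_T$, where $T$ is the set of uncut lines of this level and the cut lines are given the squared masses $-z_e$. It is affine, and it is smooth of codimension $c$ or empty. Restricting the $\ell_e$ cannot decrease the number of relations among them. So eqs.~\eqref{eq:thom} and~\eqref{eq:finite-bound} show that, for $s\geq0$,
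\begin{equation}
  \label{eq:middle-factor}
  H^{Dh_{i_0}-c-s}(Z_C\cap U_T)(-c)\ \text{has weights}\ \geq(D+1)h_{i_0}-2s+\nu(C).
\end{equation}

We can now bound the weights of $H$. By the Mayer--Vietoris spectral sequence, each weight of $H^{n-c}(X_z,B_z)$ occurs in $H^{n-c-j}(A)$ for a closed stratum $A$ of some codimension $j\geq0$. By the Gysin sequences, each weight of that group occurs in $H^{n-c-j-2s}(O)(-s)$ for an open stratum $O\subset A$ of some codimension $s\geq0$ in $A$. Since $\dim O=n-c-j-s$, each weight of $H$ occurs in one of the groups
\begin{equation}
  \label{eq:pieces}
  H^{\dim O-s}(O)(-s-c),\qquad s\geq0 .
\end{equation}

We expand this group by the K\"unneth formula. All factors of $O$ are affine, so in a non-zero term the degree of the $i$th factor falls short of its dimension by some $s_i\geq0$, with $\sum_is_i=s$. By eqs.~\eqref{eq:scaleless-bound} and~\eqref{eq:middle-factor}, the weights are at least
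\begin{equation}
  \sum_{i=0}^r\bigl((D+1)h_i-2s_i\bigr)+\nu(C)+2s=(D+1)L+\nu(C).
\end{equation}
On the other hand, the weights of the group~\eqref{eq:pieces} are at most $2(\dim O-s)+2s+2c\leq2n$. This proves eq.~\eqref{eq:weights}.

\section{From weights to iterated integrals}
\label{sec:length}

It remains to deduce eq.~\eqref{eq:length}. A polylogarithmic integral may be a period of a structure $H$ which also has elliptic or more complicated parts, so we do not assume that $H$ is of Tate type.

Choose a smooth connected complex variety $\Sigma$, \'etale over the complexified space of the variables $x$, on which all the algebraic functions involved are regular and the letters $a_i$ are invertible. We regard the real ball as a subset of $\Sigma$, and we are free to shrink both. We can then assume that the set of massless lines and the dimensions of the flats are constant, so that the construction of sec.~\ref{sec:boundary} works in a family over $\Sigma$. We can also assume that the groups $H$ form an admissible variation of mixed Hodge structure.

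The form $\omega$ has no pole along $B_z$ over the ball, which is Zariski dense, so it has none over $\Sigma$. It thus defines a single-valued holomorphic section. The chain $\sigma$ varies continuously over the ball, so it is a flat section of the dual $H^\vee$. Continuing $I_C$ around a loop $\gamma$ in $\Sigma$ therefore gives $\langle\gamma\sigma,\omega\rangle$.

Let $\chi_i(\gamma)$ be the winding number of $a_i$ along $\gamma$. By Chen's formula~\cite{Chen}, a product of $w$ operators $\gamma_j-1$ annihilates iterated integrals of length less than $w$, and turns those of length $w$ into products of periods. With a suitable ordering convention, eq.~\eqref{eq:polylog} gives
\begin{equation}
  \label{eq:chen}
  \bigl\langle(\gamma_1-1)\cdots(\gamma_w-1)\sigma,\omega\bigr\rangle
  =(2\pi i)^w\sum_{i_1,\dotsc,i_w}r_{i_1\dots i_w}\,\chi_{i_1}(\gamma_1)\cdots\chi_{i_w}(\gamma_w).
\end{equation}

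Let $K_i$ be the variation associated with $\log a_i$. It is an extension of $\mathbb Q(0)$ by $\mathbb Q(1)$, and its monodromy is unipotent with off-diagonal entry $\chi_i$. Let $\mathcal G$ be the Zariski closure of the monodromy group of $H^\vee\oplus K_1\oplus\dots\oplus K_m$, and let $\mathfrak g$ be its Lie algebra. Both sides of eq.~\eqref{eq:chen} are polynomial in the matrix entries of each $\gamma_j$, so the equation holds on all of $\mathcal G$. Differentiating at the identity we find
\begin{equation}
  \label{eq:lie}
  \langle A_1\cdots A_w\sigma,\omega\rangle
  =(2\pi i)^w\sum_{i_1,\dotsc,i_w}r_{i_1\dots i_w}\,\chi_{i_1}(A_1)\cdots\chi_{i_w}(A_w),
  \qquad A_j\in\mathfrak g .
\end{equation}

The map $\chi=(\chi_1,\dotsc,\chi_m)\colon\mathfrak g\to\mathbb Q(1)^m$ is onto. Otherwise some non-trivial monomial in the $a_i$ would have winding number zero along every loop. It would then have no zeros or poles on a smooth compactification of $\Sigma$, so it would be constant, contrary to our choice of letters.

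By Andr\'e's theorem (see sec.~\ref{sec:hodge}), at a very general point of $\Sigma$ the algebra $\mathfrak g$ is a mixed Hodge substructure of $\operatorname{End}(H^\vee\oplus\bigoplus_iK_i)$. The map $\chi$ is the restriction of the projection to $\bigoplus_i\operatorname{End}K_i$, so it is a morphism of mixed Hodge structures. Its target has weight $-2$. By strictness there are elements $E_1,\dotsc,E_m\in W_{-2}\,\mathfrak g$ with $\chi_i(E_j)=\delta_{ij}$. The weight filtration is flat, so the same holds at every point of $\Sigma$. Eq.~\eqref{eq:lie} now gives
\begin{equation}
  (2\pi i)^w\,r_{i_1\dots i_w}=\langle E_{i_1}\cdots E_{i_w}\sigma,\omega\rangle .
\end{equation}

Each $E_i$ lowers the weight filtration of $H^\vee$ by two. By eq.~\eqref{eq:weights}, the weights of $H^\vee$ lie in an interval of length $(D-1)L-\nu(C)$. If $2w$ exceeds this number, every coefficient $r_{i_1\dots i_w}$ vanishes. This proves eq.~\eqref{eq:length}.

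\section{Integrals of maximal length}
\label{sec:examples}

\subsection{Nested bubbles in three dimensions}

In three dimensions the length $L$ is reached by graphs which do not factorize. Take positive masses $\mu_j$ and $m_j$, set $J_0=1$ and define
\begin{equation}
  J_L(|p|)=\int\frac{J_{L-1}(|k|)\,d^3k}{(k^2+\mu_L^2)\bigl((k+p)^2+m_L^2\bigr)} .
\end{equation}
Thus $J_1$ is the bubble, and $J_L$ is a bubble with $J_{L-1}$ inserted in series with one of its lines. The integrand is positive and each $J_L$ is bounded, so both assumptions of sec.~\ref{sec:statement} hold. Massive three-dimensional integrals at low loop order can be found in ref.~\cite{Rajantie}. Here we extend the contour computation of $J_1$ in ref.~\cite{Vergu} to all $L$.

From now on $p$ and $k$ denote norms. The result is
\begin{equation}
  \label{eq:nested}
  J_L(p)=\frac{(2\pi^2)^L}{p}\,\Im\,\psi_L(ip),
\end{equation}
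where $\psi_0(y)=y$ and
\begin{equation}
  \label{eq:psi}
  \psi_L(y)=\int_0^y\eta_L(y'+m_L)\,dy',\qquad
  \eta_L(y)=\frac{\psi_{L-1}(y)-\psi_{L-1}(\mu_L)}{y^2-\mu_L^2}.
\end{equation}
By induction, $\psi_L$ and $\eta_L$ are holomorphic for $\Re y\geq0$ and real for real $y$. In this half-plane $\psi_L=\mathcal O(|y|)$ and $\eta_L=\mathcal O(1/|y|)$ at infinity.

Eq.~\eqref{eq:nested} is clear for $L=0$. Assume it for $L-1$, and write $g_L(p)=pJ_L(p)$, extended as an odd function. In Cutkosky's variables the measure, after the angular integration, is $\frac{\pi}{2p}\,dq_1^2\,dq_2^2$. Integrating over $q_2^2$ gives
\begin{equation}
  g_L(p)=\pi\int_0^\infty dk\,\frac{g_{L-1}(k)}{k^2+\mu_L^2}\,
  \log\frac{(k+p)^2+m_L^2}{(k-p)^2+m_L^2}.
\end{equation}
The induction hypothesis says that $g_{L-1}(k)/(k^2+\mu_L^2)=-(2\pi^2)^{L-1}\,\Im\,\eta_L(ik)$. We differentiate in $p$ and use the oddness of this function to extend the range of integration:
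\begin{equation}
  g_L'(p)=-2\pi(2\pi^2)^{L-1}\,\Im\int_{-\infty}^\infty dk\,\eta_L(ik)\,\frac{k-p}{(k-p)^2+m_L^2}.
\end{equation}
The contour can be closed in the lower half-plane, where the only pole is at $k=p-im_L$. The integral equals $-\pi i\,\eta_L(m_L+ip)$. Therefore
\begin{equation}
  g_L'(p)=(2\pi^2)^L\,\Re\,\eta_L(m_L+ip)=(2\pi^2)^L\frac{d}{dp}\Im\,\psi_L(ip).
\end{equation}
Since $g_L(0)=\psi_L(0)=0$, eq.~\eqref{eq:nested} follows. For $L=1$ it gives the known value $\frac{2\pi^2}{p}\arctan\frac{p}{\mu_1+m_1}$.

Of the three integrations in each loop, two have produced a factor of $\pi$ and one remains. Put $b_j=m_j+\dots+m_L$. By eq.~\eqref{eq:psi}, the part of length $L$ in the symbol of $\psi_L$, as a function of $y$, is
\begin{equation}
  \frac{1}{\prod_{j=2}^L2\mu_j}\;
  (y+b_1+\mu_1)\otimes\frac{y+b_2-\mu_2}{y+b_2+\mu_2}\otimes\dots\otimes\frac{y+b_L-\mu_L}{y+b_L+\mu_L}.
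\end{equation}
The imaginary part in eq.~\eqref{eq:nested} is a difference of two such terms, with $y=\pm ip$. Their first entries are multiplicatively independent, so they do not cancel. Hence $J_L$ has length exactly $L$.

\subsection{The \texorpdfstring{$D$}{D}-gon in \texorpdfstring{$D$}{D} dimensions}

For general odd $D$ we use the relation between the one-loop $D$-gon and a solid angle, due to Davydychev and Delbourgo~\cite{DD}. Take unit vectors $\xi_1,\dotsc,\xi_D\in\mathbb R^D$ with
\begin{equation}
  \xi_{2j-1}\cdot\xi_{2j}=\cos\theta_j,\qquad 0<\theta_j<\pi,\qquad j=1,\dotsc,\tfrac{D-1}2,
\end{equation}
and with all other pairs orthogonal. Let $o\neq0$ be the point of their affine span closest to the origin, and set
\begin{equation}
  P_e=\bigl(k+i(\xi_e-o)\bigr)^2+1=k^2+2ik\cdot(\xi_e-o)+o^2 .
\end{equation}
We have $\Re P_e=k^2+o^2>0$, so our assumptions hold. The data can be chosen algebraic in the variables $\cos\theta_j$.

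For Feynman parameters with $\sum_e\alpha_e=1$, and $\xi=\sum_e\alpha_e\xi_e$, we find $\sum_e\alpha_eP_e=(k+i(\xi-o))^2+\xi^2$. The imaginary shift can be scaled to zero without meeting a singularity. Then
\begin{multline}
  \int\frac{d^Dk}{P_1\cdots P_D}
  =\pi^{D/2}\,\Gamma\bigl(\tfrac D2\bigr)\int_{\alpha_e\geq0}\frac{d^D\alpha\,\delta(1-\sum_e\alpha_e)}{(\xi^2)^{D/2}}\\
  =2\pi^{D/2}\int_{\alpha_e\geq0}d^D\alpha\,e^{-(\sum_e\alpha_e\xi_e)^2}
  =\pi^{\frac{D+1}2}\prod_{j=1}^{(D-1)/2}\frac{\theta_j}{2\sin\theta_j}.
\end{multline}
In the last step each pair of vectors gives a Gaussian integral over a wedge of angle $\theta_j$, equal to $\theta_j/(2\sin\theta_j)$, and the unpaired vector gives $\sqrt\pi/2$.

Since $\theta_j=-i\log e^{i\theta_j}$, this function has length $(D-1)/2$. Joining $L$ such polygons at a vertex, with independent angles, gives an $L$-loop integral of length $(D-1)L/2$. Together with eq.~\eqref{eq:length}, this proves eq.~\eqref{eq:main}.

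\section{A look at light-like legs and divergent integrals}
\label{sec:scope}

The length is unchanged by analytic continuation, so the bound extends from the Euclidean region to generic off-shell Minkowski kinematics. Light-like legs are covered when the external momenta can be routed through massive lines, since the first assumption holds for $|\Im p_e|<m_e$. This includes convergent planar integrals with a massive perimeter and a massless interior, such as those arising from the Higgs regulator used for ABJM theory in ref.~\cite{CHH}. For massive graphs with ultraviolet divergences, Zimmermann's subtractions~\cite{Zimmermann} produce absolutely convergent integrals of the form~\eqref{eq:integral}. The bounds apply to them too, because we never required the $\ell_e$ to come from a single graph.

Our argument does not cover strictly massless on-shell amplitudes, whose collinear regions are not resolved by the compactification of sec.~\ref{sec:boundary}. It also does not cover the expansion in the dimensional regulator. Finally, it bounds the number of logarithmic integrations without deciding whether a given integral is polylogarithmic.

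\appendix

\section{Facts from Hodge theory}
\label{sec:hodge}

The rational cohomology of a complex variety carries a mixed Hodge structure, and so do relative cohomology, cohomology with compact supports and cohomology with supports in a closed subvariety (see refs.~\cite{Deligne,PS}). We say that $j$ is a weight of $H$ if $W_jH\neq W_{j-1}H$. The twist $H(-s)$ raises all weights by $2s$. The exact sequences, the K\"unneth formula and the Thom isomorphism used above respect these structures. Morphisms are strict for the weight filtration. In particular, in an exact sequence $H'\to H\to H''$ every weight of $H$ is a weight of $H'$ or of $H''$.

For any variety $Z$, the weights of $H^i(Z)$ are at most $2i$ and those of $H^i_c(Z)$ are at most $i$. If $Z$ is closed in $\mathbb C^d$, duality then shows that
\begin{equation}
  \label{eq:support}
  H^i_Z(\mathbb C^d)\simeq H_c^{2d-i}(Z)^\vee(-d)\quad\text{has weights}\ \geq i .
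\end{equation}
A smooth affine variety of dimension $d$ has no cohomology above degree $d$.

For an algebraic family of pairs, the relative cohomology groups form an admissible, graded-polarizable variation of mixed Hodge structure over a dense Zariski open subset of the base~\cite{Saito}. Andr\'e's theorem~\cite[thm.~1]{Andre} applies to such a variation over a smooth connected base. It states that, at every point outside a meager subset, the identity component of the Zariski closure of the monodromy group is a normal subgroup of the derived Mumford--Tate group of the fiber, and is normalized by the full Mumford--Tate group. Its Lie algebra is then a rational subspace of the endomorphisms which is stable under the Mumford--Tate group, and hence a mixed Hodge substructure.

\end{document}
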